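\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\coh}{\mathfrak{C}}
\newcommand{\flux}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{The coherence of a stationary laser with a nearly ideal beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study how much coherence a laser can produce when it stores $\mu$ excitations on average. The Heisenberg limit $\mu^4$ is known for beams that are ideal to a very high accuracy, and exponential coherence was recently obtained with thermal beams. We prove that for beams whose Glauber functions are ideal up to a tolerance $\varepsilon$, with $\mu^{-2}\lesssim\varepsilon\le 1/4$, the optimal coherence is $\mu^4\exp\Theta((\varepsilon\mu^2)^{1/3})$. In particular, an asymptotically ideal beam can exceed every power of $\mu$. When nothing is required of the beam, we show that $\mu$ does not limit the coherence at all, whereas the optimum for a device that never holds more than $M$ excitations is $e^{\Theta(M)}$.

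To bound the coherence in terms of $\mu$, we regard the laser as a feedback loop and apply a Cram\'er-Rao type inequality to its stationary state.
\end{abstract}

\section{Introduction}

A laser turns an incoherent supply of energy into a phase reference. Interferometers, optical clocks and the control of quantum systems all depend on this conversion. Its yield is measured by the coherence $\coh$, the mean number of photons in the most populated mode of the beam. This number can be far larger than the mean number $\mu$ of excitations inside the device.

How much larger it can be is an old question. The theory that goes back to Schawlow and Townes \cite{ST, Wiseman99} gives $\coh\sim\mu^2$. Baker, Saadatmand, Berry and Wiseman \cite{Baker} found that this reflects only the usual design of lasers. For a beam with the statistics of an ideal laser beam they derived a Heisenberg limit $\coh=O(\mu^4)$, and they asked what happens when the requirement on the beam is relaxed. In this article we determine the limit as a function of how much it is relaxed.

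We first recall the problem and what is known about it, and then state our results.

\subsection{Open questions related to laser coherence}

The beam is a bosonic field with $[b(s),b^\dagger(t)]=\delta(s-t)$, written in a frame rotating at the laser frequency. Its Glauber functions are
$$
G^{(p)}(\mathbf s,\mathbf t)=\langle b^\dagger(s_1)\cdots b^\dagger(s_p)\,b(t_1)\cdots b(t_p)\rangle,\qquad g^{(p)}=G^{(p)}/\flux^p,
$$
where $\flux=G^{(1)}(t,t)$ is the photon flux. The coherence is
$$
\coh=\sup_{f}\,\langle b(f)^\dagger b(f)\rangle,\qquad b(f)=\int f(t)b(t)\,\mathrm dt,
$$
the supremum being over normalized modes $f$ of compact support. The ideal beam of linewidth $\ell$ is a coherent state of constant modulus whose phase is a Brownian motion of variance $\ell t$. It has $\coh=4\flux/\ell$ and
\begin{equation}
\label{ideal}
g^{(p)}_\ell(\mathbf s,\mathbf t)=\exp\Big(-\frac\ell2\int d(u)^2\,\mathrm du\Big),\quad d(u):=\#\{i:t_i>u\}-\#\{i:s_i>u\}.
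\end{equation}
In particular $g^{(1)}_\ell(s,t)=e^{-\ell|s-t|/2}$.

The theorem of \cite{Baker} has four hypotheses. Three of them say what a laser is: it emits a one-dimensional beam, it receives no phase information from outside, and it is stationary. The fourth says that $g^{(1)}$ and $g^{(2)}$ are close to Eq.~(\ref{ideal}). The accuracy demanded of $g^{(2)}$ is $o(\coh^{-1/2})$, so the hypothesis becomes more severe as the laser becomes better. Ostrowski et al.\ \cite{Ostrowski23} weakened it to $O(\coh^{-1/2})$, and for an exactly ideal beam the bound was sharpened to $\coh\le(1.1156+o(1))\mu^4$ \cite{Ostrowski25}. Models with the scaling $\mu^4$ were analyzed in these works numerically or by linearization. See \cite{Somech} for a recent review and an optical proposal that goes beyond $\mu^2$.

At the other extreme, Ostrowski, Pantaleoni, Wiseman and Berry \cite{Cascade} recently dropped the fourth hypothesis and showed that a cascade of linear amplifiers reaches $\coh\sim e^{4\mu}$. The light of that device is very different from laser light. Its intensity fluctuations are thermal, and almost all of its power lies outside the narrow spectral peak that carries the coherence.

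Two questions remain. The first concerns a beam that does look like laser light, say to within one percent, or to within an error that vanishes as $\mu$ grows. Neither the bound of \cite{Baker} nor the construction of \cite{Cascade} applies to it, and to our knowledge it was not known whether its coherence can exceed the order $\mu^4$, or whether it is bounded at all. The second question is whether exponential growth is the ultimate limit when the beam is arbitrary. We answer both.

\subsection{The model and the results}

By a laser we mean any device that satisfies the first three hypotheses, see Definition~\ref{def:laser}. As in \cite{Baker}, its number operator $\hat n\ge0$ generates the phase shifts and may be degenerate, and $\mu=\langle\hat n\rangle$. We call the beam {\em $\varepsilon$-ideal} if for some $\ell>0$ and all time arguments
\begin{equation}
\label{epsideal}
|g^{(1)}-g^{(1)}_\ell|\le\varepsilon\,g^{(1)}_\ell,\qquad |g^{(2)}-g^{(2)}_\ell|\le\varepsilon .
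\end{equation}
The first condition is relative so that $\coh$ stays within a factor $1\pm\varepsilon$ of $4\flux/\ell$. Let $\coh(\mu,\varepsilon)$ be the supremum of $\coh$ over lasers with an $\varepsilon$-ideal beam and $\langle\hat n\rangle\le\mu$. Our main result (Theorem~\ref{thm:main}) is that, with universal constants $c,C>0$,
\begin{equation}
\label{main}
c\,\mu^4e^{c(\varepsilon\mu^2)^{1/3}}\le\coh(\mu,\varepsilon)\le C\mu^4e^{C(\varepsilon\mu^2)^{1/3}},\qquad \frac{C}{\mu^{2}}\le\varepsilon\le\frac14 .
\end{equation}
The upper bound also holds for all smaller $\varepsilon$.

The law $\mu^4$ is therefore valid precisely when $\varepsilon=O(\mu^{-2})$. A tolerance of order $\mu^{-2}\log^3\mu$ already changes the power. A fixed tolerance, however small, leads to the limit
$$
\log\coh=\Theta(\mu^{2/3}).
$$
The lower bound is attained by an explicit finite dimensional Lindblad equation, and as $\varepsilon\to0$ each of its Glauber functions approaches the ideal one uniformly in time.

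For an arbitrary beam the answer depends on how the resource is counted. The mean $\mu$ gives no bound. Indeed, a modification of the cascade of \cite{Cascade} has arbitrarily large $\coh$ with arbitrarily small $\mu$ (Example~\ref{ex:amp}). If instead $\hat n\le M$, then for large $M$
\begin{equation}
\label{cap}
e^{cM}\le\sup\coh\le25^M ,
\end{equation}
where the upper bound assumes nothing about the beam or about the dimension of the device.

A heuristic for the upper bound in Eq.~(\ref{main}) is suggested by Fraas' analysis of atomic clocks \cite{Fraas}. There a Cram\'er-Rao inequality is applied in the stationary state of the closed feedback loop. This bounds the spread of the controlled variable from below, without solving the dynamics. A laser is also a feedback loop, and its controlled variable is $\hat n$. Heuristically, emission adds a variance $\flux T$ to $\hat n$ in a time $T$. To compensate, the pump has to learn about $\hat n$, and the Fisher information it collects is limited by the phase variance $\ell T$ that it may cause. Balancing the two, as one does for the interrogation time of a clock, gives
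$$
\mu^2\gtrsim\min_T\Big(\flux T+\frac1{\ell T}\Big)\sim\sqrt{\coh}.
$$
We prove an inequality of this kind on each time scale separately, in terms of the correlation of two segments of the beam. We then show that, by stationarity, the costs of different scales add up. A tolerance $\varepsilon$ shared among $k$ scales costs $\sqrt{k/\varepsilon}$ excitations on each of them. Hence $\mu\gtrsim k^{3/2}\varepsilon^{-1/2}$, which is the origin of the exponent in Eq.~(\ref{main}).

Section~\ref{SP} collects two facts about integer valued sequences. Sections~\ref{ET} and \ref{QE} contain the classical and the quantum estimation inequality. In Section~\ref{sec:model} we define the model and prove the upper bounds. In Section~\ref{sec:example} we construct a family of lasers, and in Section~\ref{sec:opt} we optimize it to get the lower bounds. Section~\ref{sec:out} lists what is left open.

Throughout, $c$ and $C$ are positive universal constants whose values may change from line to line, and we make one standing assumption.
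\begin{assumption}
The flux satisfies $0<\flux<\infty$, and the Glauber functions that appear in a statement exist as locally bounded functions.
\end{assumption}

\section{Stationary sequences}
\label{SP}

The excitation number of a laser, sampled at equidistant times, will be described by a sequence of integers $h=(h_0,\dots,h_R)$, which we call a path. A random path is stationary if $(h_0,\dots,h_{R-1})$ and $(h_1,\dots,h_R)$ have the same law.

A non-negative stationary path cannot fluctuate strongly on many time scales. To express this, put
$$
\Sigma_0=\{0\},\qquad \Sigma_{j+1}=\Sigma_j\cup(\Sigma_j+2\cdot3^j),
$$
so that $\Sigma_j\subset[0,3^j)$, and define
\begin{equation}
\label{Yj}
Y_j=\min_{l\in\Sigma_j+2\cdot3^j}h_l-\min_{l\in\Sigma_j}h_l .
\end{equation}
The proof of the next lemma is the argument that Dekking and Host \cite{DH} used for branching random walks.

\begin{lemma}
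\label{lem:DH}
Let $h$ be a stationary path with $h_l\ge0$, $\E[h_l]=\mu$ and $R\ge3^k$. Then
$$
\sum_{j=0}^{k-1}\E[|Y_j|]\le2\mu .
$$
\end{lemma}
{\em Proof:} Let $e_j=\E[\min_{\Sigma_j}h]$. By stationarity both minima in Eq.~(\ref{Yj}) have mean $e_j$. Since $\min(x,y)=(x+y-|x-y|)/2$, we get $e_{j+1}=e_j-\E[|Y_j|]/2$. Now sum over $j$ and use $e_0=\mu$, $e_k\ge0$. \hfill$\square$

\medskip
The second fact is deterministic and is needed only for Eq.~(\ref{cap}). We extend every path by $h_{-1}=-\infty$ and $h_{R+1}=+\infty$. For integers $x,y$, a {\em crossing} of the band $[x,y]$ is a non-empty interval of integers $(u,v]$ such that
$$
h_u<x,\qquad h_v>y,\qquad x\le h_l\le y\quad\mbox{for } u<l<v .
$$
The width of the band is $y-x+1$. We allow widths $\le0$, for which every crossing is a single point. An endpoint $u$ or $v$ of one crossing cannot lie strictly between the endpoints of another crossing of the same band, so distinct crossings of a band are disjoint. We call the intervals between consecutive crossings {\em gaps}. Finally, $1_{\ge t}$ denotes the path equal to $1$ for $l\ge t$ and to $0$ otherwise.

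\begin{lemma}
\label{lem:cross}
Let $(u,v]$ be a crossing of $[x,y]$ with $x\le y$. Let $\sigma$ be the first index after $u$ with $h_\sigma\ge y$, and $\sigma'$ the last index before $v$ with $h_{\sigma'}\le x$. Then $(u,\sigma]$ is a crossing of $[x,y-1]$, $(\sigma',v]$ is a crossing of $[x+1,y]$, and both lie in $(u,v]$. Moreover:
\begin{enumerate}
\item[(a)] If $\sigma'<\sigma$, they cover $(u,v]$, and their overlap $(\sigma',\sigma]$ is a crossing of $[x+1,y-1]$.
\item[(b)] If $\sigma\le\sigma'$, they are disjoint and leave out the middle piece $I=(\sigma,\sigma']$. We have $h_\sigma,\dots,h_{\sigma'}\in[x,y]$. For every $t\in I$, the interval $I$ is a gap between crossings of $[x,y-1]$ by the path $h-1_{\ge t}$.
\end{enumerate}
\end{lemma}
{\em Proof:} Only the last sentence is not immediate from the definitions. Put $h'=h-1_{\ge t}$. Since $\sigma<t\le\sigma'$, we have $h'=h$ on $[u,\sigma]$ and $h'=h-1$ on $[\sigma',v]$. So $(u,\sigma]$ and $(\sigma',v]$ are both crossings of $[x,y-1]$ by $h'$. Within $[\sigma,\sigma']$ we have $h'_l\ge x$ for $l<t$ and $h'_l\le y-1$ for $l\ge t$. There a value below $x$ is never followed by a value above $y-1$, so no further crossing lies between the two. \hfill$\square$

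\section{Estimation theory}
\label{ET}

Let $p$ be a probability distribution on $\mathbb Z$, and consider the problem of estimating an unknown integer shift of $p$. Its Fisher information is
$$
F(p):=4\sum_y\big(\sqrt{p(y)}-\sqrt{p(y-1)}\big)^2 .
$$
The Cram\'er-Rao bound says that a distribution with small $F$ has a width of at least order $F^{-1/2}$. Versions with finite differences are classical \cite{CR}. We need one for the mean absolute value, in a situation where $F$ is known only for a reweighted distribution.

\begin{lemma}
\label{lem:CR}
Let $Y$ be an integer valued random variable and $A\ge0$ a random variable with $0<\E[A^2]<\infty$. Put $p(y)=\E[A\,1_{Y=y}]/\E[A]$. If $F=F(p)\le1$, then
$$
\E[|Y|]\ge\frac{\E[A]^2}{12\,\E[A^2]}\,\frac1{\sqrt F}.
$$
\end{lemma}
{\em Proof:} By the Cauchy-Schwarz inequality,
$$
2\max_y p(y)\le\sum_y|p(y)-p(y-1)|\le\sqrt F .
$$
Let $x=1/(3\sqrt F)\ge1/3$. There are at most $3x$ integers with $|y|<x$, so together they have $p$-probability at most $1/2$. Consequently
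$$
\tfrac12\E[A]\le\E[A\,1_{|Y|\ge x}]\le\big(\E[A^2]\,\mathrm{Prob}(|Y|\ge x)\big)^{1/2},
$$
and the claim follows from $\E[|Y|]\ge x\,\mathrm{Prob}(|Y|\ge x)$. \hfill$\square$

\section{Quantum estimation theory}
\label{QE}

Let $a,a'$ be the annihilation operators of two orthogonal modes of a larger system. Suppose that an integer valued observable $Y$ increases by one when a photon is removed from the first mode, and does not change when it is removed from the second,
\begin{equation}
\label{shift}
1_{Y=y}\,a=a\,1_{Y=y-1},\qquad 1_{Y=y}\,a'=a'\,1_{Y=y}.
\end{equation}
If the modes are strongly correlated, the two removals produce almost the same vector, and a unit shift of $Y$ must be hard to detect. The resulting bound is governed by a correlation coefficient $\zeta$.

\begin{thm}
\label{thm:QCR}
Assume Eq.~(\ref{shift}), and let $\Psi$ be a unit vector in which
$$
\langle a^\dagger a\rangle=\langle a'^\dagger a'\rangle=\lambda>0,\qquad \langle a^{\dagger2}a^2\rangle\le\beta\lambda^2 .
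$$
Denote $\zeta=\mathrm{Re}\langle a^\dagger a'\rangle/\lambda$ and $w=2(1-\zeta)+1/\lambda$. If $w\le1/36$, then
$$
\langle|Y|\rangle\ge\frac1{72(\beta+1)\sqrt w}.
$$
\end{thm}
{\em Proof:} The observables $Y$, $A=a^\dagger a$ and $A'=a'^\dagger a'$ commute, and we treat them as random variables. Let $p(y)=\E[A1_{Y=y}]/\lambda$ and $p'(y)=\E[A'1_{Y=y}]/\lambda$. By Eq.~(\ref{shift}),
$$
\|1_{Y=y}\,a\Psi\|^2=\lambda p(y-1),\qquad \|1_{Y=y}\,a'\Psi\|^2=\lambda p'(y).
$$
The triangle inequality, applied for each $y$, gives
\begin{equation}
\label{H1}
\sum_y\big(\sqrt{p(y-1)}-\sqrt{p'(y)}\big)^2\le\frac{\|a\Psi-a'\Psi\|^2}\lambda=2(1-\zeta)\le w .
\end{equation}

Next we compare $p'$ with $p$. Let $q$ be the joint distribution of $A$ and $A'$. Decomposing $\Psi$ according to their values,
\begin{align*}
\lambda\zeta&\le\sum_{n,n'\ge0}\sqrt{(n+1)(n'+1)}\,\sqrt{q(n+1,n')\,q(n,n'+1)}\\
&\le\tfrac12\E\big[\sqrt{A(A'+1)}+\sqrt{(A+1)A'}\big]\le\E\Big[\sqrt{(A+\tfrac12)(A'+\tfrac12)}\Big],
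\end{align*}
where the last step uses the concavity of the square root. Hence
$$
\E\Big[\Big(\sqrt{A+\tfrac12}-\sqrt{A'+\tfrac12}\Big)^2\Big]\le2\lambda+1-2\lambda\zeta=\lambda w .
$$
For distinct integers $n,n'\ge0$ we have $\sqrt{n+1/2}+\sqrt{n'+1/2}\le2(\sqrt n+\sqrt{n'})$, and so $|\sqrt n-\sqrt{n'}|\le2|\sqrt{n+1/2}-\sqrt{n'+1/2}|$. With the triangle inequality for each $y$ this yields
\begin{equation}
\label{H2}
\sum_y\big(\sqrt{p(y)}-\sqrt{p'(y)}\big)^2\le\frac{\E[(\sqrt A-\sqrt{A'})^2]}\lambda\le4w .
\end{equation}

Eqs.~(\ref{H1}) and (\ref{H2}) imply $F(p)\le4(\sqrt w+2\sqrt w)^2=36w\le1$. Since $\lambda\ge36$, we also have $\E[A^2]\le\beta\lambda^2+\lambda\le(\beta+1)\lambda^2$. Lemma~\ref{lem:CR} finishes the proof. \hfill$\square$

\section{A model of lasers}
\label{sec:model}

For a time interval $I$, let $\mathcal F_I$ be the bosonic Fock space over $L^2(I)$ and $N_I$ its photon number operator. A channel is a completely positive trace preserving map.

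\begin{definition}[Laser]
\label{def:laser}
A laser consists of a separable Hilbert space $\mathcal H$, an observable $\hat n$ on it with spectrum in $\{0,1,2,\dots\}$, channels $\mathcal E_t$ from $\mathcal H$ to $\mathcal H\otimes\mathcal F_{[0,t]}$ for $t>0$, and a state $\rho$, with the following properties.
\begin{enumerate}
\item[(i)] $\mathcal E_{s+t}$ equals $\mathcal E_s$ followed by $\mathcal E_t$, the latter emitting into $[s,s+t]$.
\item[(ii)] Applying $e^{i\theta\hat n}$ before $\mathcal E_t$ has the same effect as applying $e^{i\theta(\hat n+N_{[0,t]})}$ after it.
\item[(iii)] $\rho$ commutes with $\hat n$, $\tr_{\mathcal F}\,\mathcal E_t(\rho)=\rho$, and $\mu=\tr(\rho\hat n)<\infty$.
\end{enumerate}
The beam is the field emitted from the initial state $\rho$.
\end{definition}

These are the first three hypotheses of \cite{Baker}, with all the memory of the device included in $\mathcal H$. That work also asks for a unique long time limit, which then commutes with $\hat n$ by (ii). Our upper bounds do not need uniqueness, and all our examples have it. The standard example is a phase covariant Lindblad equation in which one jump operator $L$, lowering $\hat n$ by one, couples the device to the beam. The Glauber functions are then given by the quantum regression formula \cite{GZ}.

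The next lemma identifies the controlled variable of the loop. The number of stored excitations is the net number supplied minus the number emitted, and both can be read off at the end without changing the state of the beam beforehand.

\begin{lemma}
\label{lem:record}
Fix a laser, $\delta>0$ and $R\in\mathbb N$. There are a purification $\Psi\in\mathcal K\otimes\mathcal F_{[0,R\delta]}$ of the beam and commuting integer valued observables $Z_0,\dots,Z_R$ on $\mathcal K$ such that, in the state $\Psi$,
$$
h_l:=Z_l-N_{[0,l\delta]},\qquad l=0,\dots,R,
$$
is a stationary path, and each $h_l$ is distributed as $\hat n$ in $\rho$.
\end{lemma}
{\em Proof:} Take any Kraus operators of $\mathcal E_\delta$ and split each into components that change the total number by a definite integer. Averaging (ii) over $\theta$ shows that these components are again Kraus operators of $\mathcal E_\delta$. We thus have Kraus operators $K_x$ and integers $q_x$ with
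$$
(\hat n+N_{[0,\delta]})K_x=K_x(\hat n+q_x).
$$
Write $\rho=\sum_ir_i\ket{e_i}\bra{e_i}$ with $\hat ne_i=\nu_ie_i$, and put
$$
\Psi=\sum_{i,x_1,\dots,x_R}\sqrt{r_i}\,\ket{i,x_1,\dots,x_R}\otimes K_{x_R}\cdots K_{x_1}e_i,\qquad Z_l=\nu_i+q_{x_1}+\dots+q_{x_l}.
$$
Here $\mathcal K$ consists of $\mathcal H$ and the register of labels, on which the $Z_l$ are diagonal.

Fix the labels and the number of photons emitted in each step. The corresponding vector after $l$ steps is an eigenvector of $\hat n$ with eigenvalue $h_l$. A projection onto $\hat n=n_l$ inserted at that point therefore acts as the indicator of $h_l=n_l$. Summing over labels and photon numbers gives
$$
\mathrm{Prob}\big(h=(n_0,\dots,n_R)\big)=\tr\big(\mathcal P_{n_R}\mathcal T\cdots\mathcal P_{n_1}\mathcal T\mathcal P_{n_0}\rho\big),
$$
where $\mathcal T=\tr_{\mathcal F}\,\mathcal E_\delta$ and $\mathcal P_nX=1_{\hat n=n}X1_{\hat n=n}$. Both claims follow from $\sum_n\mathcal P_n\rho=\rho=\mathcal T\rho$. \hfill$\square$

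\medskip
Removing a photon from the interval $[l_1\delta,l_2\delta]$ leaves $h_l$ unchanged for $l\le l_1$ and raises it by one for $l\ge l_2$. This is the only property of the dynamics that we use below, apart from the lemma itself.

\subsection{A laser with a nearly ideal beam}

Let $a_T=T^{-1/2}\int_0^Tb(t)\,\mathrm dt$ be the flat mode of duration $T$, and let $\lambda(T)=\langle a_T^\dagger a_T\rangle$. The ratio $\lambda(T)/(\flux T)\le1$ is the fraction of the emitted photons that occupy this mode. The following bound does not refer to any particular line shape.

\begin{thm}
\label{thm:upper}
Consider a laser and numbers $\tau,\Lambda,\beta>0$ such that
$$
\lambda(\tau)\ge e^{-\Lambda}\flux\tau,\qquad \langle a_T^{\dagger2}a_T^2\rangle\le\beta\lambda(T)^2\quad\mbox{for } T\le\tau .
$$
Then
\begin{equation}
\label{upper}
\log_3\big(\Lambda\lambda(\tau)\big)\le1+\max\Big\{576\Lambda,\ 110\big((\beta+1)^2\Lambda\mu^2\big)^{1/3}\Big\}.
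\end{equation}
\end{thm}
{\em Proof:} Let $k=\lfloor\log_3(\Lambda\lambda(\tau))\rfloor$. We may assume $k\ge576\Lambda$, since otherwise there is nothing to prove. Apply Lemma~\ref{lem:record} with $\delta=3^{-k}\tau$ and $R=4\cdot3^k$, and put
$$
T_j=3^j\delta,\qquad\lambda_j=\lambda(T_j),\qquad\eta_j=\lambda_j/(\flux T_j).
$$

Fix $0\le j<k$. For $i=1,2,3$ let $a_i$ be the flat mode of $[iT_j,(i+1)T_j]$. By stationarity each holds $\lambda_j$ photons on average, and $(a_1+a_2+a_3)/\sqrt3$ holds $\lambda_{j+1}$. The mode $a_1$ lies between the sets of times $\delta\Sigma_j$ and $\delta(\Sigma_j+2\cdot3^j)$, while $a_3$ lies after both. Hence $Y_j$ of Eq.~(\ref{Yj}) satisfies Eq.~(\ref{shift}) with $a=a_1$ and $a'=a_3$. Let $\zeta_j$ and $w_j$ be the corresponding quantities in Theorem~\ref{thm:QCR}.

We now bound the sum of the $w_j$. With $D_{ii'}=\|(a_i-a_{i'})\Psi\|^2$, expanding the squares gives
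$$
D_{12}+D_{23}+D_{13}=9\lambda_j-3\lambda_{j+1}.
$$
In particular $\lambda_{j+1}\le3\lambda_j$, and so $\lambda_j\ge3^{j-k}\lambda(\tau)$. Since $D_{13}\le2(D_{12}+D_{23})$, the term $D_{13}$ is at most two thirds of the left side. Thus
$$
2(1-\zeta_j)=\frac{D_{13}}{\lambda_j}\le6\Big(1-\frac{\eta_{j+1}}{\eta_j}\Big)\le6\log\frac{\eta_j}{\eta_{j+1}} .
$$
The logarithms telescope. Using $\eta_0\le1$, $\eta_k\ge e^{-\Lambda}$ and the choice of $k$,
$$
\sum_{j=0}^{k-1}w_j\le6\Lambda+\frac32\,\frac{3^k}{\lambda(\tau)}\le8\Lambda .
$$

At least $k/2$ of the scales therefore have $w_j\le16\Lambda/k\le1/36$. We apply Theorem~\ref{thm:QCR} on each of them and add the results by Lemma~\ref{lem:DH},
$$
2\mu\ge\frac k2\cdot\frac1{72(\beta+1)}\sqrt{\frac k{16\Lambda}} .
$$
So $k^{3/2}\le1152(\beta+1)\mu\sqrt\Lambda$, and $1152^{2/3}<110$ gives Eq.~(\ref{upper}). \hfill$\square$

\begin{corollary}
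\label{cor:upper}
For $\mu\ge2$ and $0\le\varepsilon\le1/4$,
$$
\coh(\mu,\varepsilon)\le C\mu^4e^{C(\varepsilon\mu^2)^{1/3}}.
$$
\end{corollary}
{\em Proof:} Since $\coh(\mu,\varepsilon)$ is non-decreasing in $\varepsilon$, we may assume $\varepsilon\ge\mu^{-2}$. Let $\tau=2\varepsilon/\ell$. For $|s-t|\le\tau$, Eq.~(\ref{epsideal}) gives $\mathrm{Re}\,g^{(1)}(s,t)\ge1-2\varepsilon$. Hence for $T\le\tau$
$$
\lambda(T)\ge(1-2\varepsilon)\flux T\ge\max\{e^{-3\varepsilon},\tfrac12\}\,\flux T .
$$
Moreover $|g^{(2)}|\le2$, so that with $N=N_{[0,T]}$
$$
\langle a_T^{\dagger2}a_T^2\rangle\le\langle N(N-1)\rangle\le2(\flux T)^2\le8\lambda(T)^2 .
$$
Theorem~\ref{thm:upper} applies with $\Lambda=3\varepsilon$ and $\beta=8$. As $\Lambda\lambda(\tau)\ge3\varepsilon^2\flux/\ell$, it gives
$$
\flux/\ell\le C\varepsilon^{-2}e^{C(\varepsilon\mu^2)^{1/3}}.
$$
Finally, $\varepsilon^{-2}\le\mu^4$ and $\coh\le\int|G^{(1)}(0,t)|\,\mathrm dt\le5\flux/\ell$. \hfill$\square$

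\medskip
Of the second order function the proof used only a bound on the intensity correlations. So the law $\mu^4$ holds for every beam with a Lorentzian spectrum and bounded photon bunching, whether or not $g^{(2)}$ is close to ideal. The theorems of \cite{Baker, Ostrowski23} place their accuracy requirement on $g^{(2)}$ instead.

Theorem~\ref{thm:upper} also covers thermal light, for which $\beta=2$. It shows that a flat mode of such a beam can hold $e^{c\mu}$ photons only if it receives an exponentially small fraction of the flux. This feature of the cascade of \cite{Cascade} is therefore unavoidable.

\subsection{A laser with an arbitrary beam}

When the fraction $e^{-\Lambda}$ is not restricted, the mean excitation number restricts nothing. In \cite{Cascade} each amplifier has its own gain reservoir. We let the amplifiers share one, so that their squeezing parameters add as in an SU(1,1) interferometer \cite{YMK}.

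\begin{example}[Amplifiers with a common reservoir]
\label{ex:amp}
There are lasers, made of finitely many linear amplifiers, with arbitrarily large $\coh$ and arbitrarily small $\mu$.
\end{example}
{\em Proof:} Fix $s>0$ and put $z=\tanh(s/2)$. Two fields $b_0,c_0$ in the vacuum state pass through cavity modes $a_1,\dots,a_k$ in turn, and the sign of the first field is reversed after each cavity. The Langevin equations \cite{GZ} are
\begin{gather*}
\dot a_j=-\tfrac12\kappa_j(1-z^2)a_j-\sqrt{\kappa_j}\,(b_{j-1}-zc_{j-1}^\dagger),\\
b_j=-(b_{j-1}+\sqrt{\kappa_j}\,a_j),\qquad c_j^\dagger=c_{j-1}^\dagger+z\sqrt{\kappa_j}\,a_j .
\end{gather*}
The beam is $b_k$, and $c_k$ is discarded. The equations are phase covariant with $\hat n=\sum_ja_j^\dagger a_j$. Their drift is triangular and stable, so there is a unique stationary state.

At zero frequency each stage maps $(b,c^\dagger)$ to
$$
(b\cosh s-c^\dagger\sinh s,\ c^\dagger\cosh s-b\sinh s).
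$$
The power spectrum of $b_k$ is continuous and equals $\sinh^2(ks)$ at zero frequency. Hence $\coh\ge\sinh^2(ks)$ for any rates $\kappa_j$.

The mode $a_j$ is driven by vacuum noise and by $\sqrt{\kappa_j}$ times a linear combination of $a_1,\dots,a_{j-1}$ that does not depend on $\kappa_j$. The root mean square response to the latter is $O(\kappa_j^{-1/2})$. Thus $\langle a_j^\dagger a_j\rangle\to z^2/(1-z^2)=\sinh^2(s/2)$ as $\kappa_j\to\infty$. Choosing the rates one after another, we achieve $\mu\le2k\sinh^2(s/2)$. With $s=k^{-2/3}$ and $k\to\infty$ we get $\mu\to0$ and $\coh\to\infty$. \hfill$\square$

\medskip
A strict bound on $\hat n$ restores a limit, and this limit is exponential.

\begin{thm}
\label{thm:cap}
If $\hat n\le M$ in the state $\rho$, for an integer $M$, then $\coh\le25^M$.
\end{thm}

We deduce the theorem from an operator inequality. A {\em ladder} is a Hilbert space with commuting integer valued observables $h_0,\dots,h_R$ and contractions $b_1,\dots,b_R$ that have two properties. First, $b_t$ maps the joint eigenspace of a path $h$ into that of $h+1_{\ge t}$. Second, $b(\alpha)=\sum_t\alpha_tb_t$ satisfies
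\begin{equation}
\label{CCR}
\|b(\alpha)^*\psi\|^2\le\|b(\alpha)\psi\|^2+|\alpha|^2\|\psi\|^2
\end{equation}
for all $\psi$ and all $\alpha\in\mathbb C^R$, where $|\alpha|$ is the Euclidean norm. Keeping only the observables $h_\sigma,\dots,h_{\sigma'}$ and the operators $b_{\sigma+1},\dots,b_{\sigma'}$ gives again a ladder.

\begin{lemma}
\label{lem:ladder}
In any ladder, the projection $Q$ onto the paths with all values in $[0,M]$ satisfies $\|b(\alpha)Q\|\le5^M|\alpha|$.
\end{lemma}
{\em Proof:} Let $P_h$ project onto the path $h$, and set $\alpha_0=\alpha_{R+1}=0$. Fix a band of width $w$. Let $J$ assign to each path either one of its crossings of this band or the empty set, and put
$$
T_J=\sum_hP_h\,b(\alpha1_{J(h)}).
$$
Let $\Gamma_w$ be the supremum of $\|T_J\|$ over all ladders, bands of width $w$, assignments $J$ and unit vectors $\alpha$. For $w\le0$ crossings are single points, so $\|T_J\psi\|^2\le\sum_t|\alpha_t|^2\|b_t\psi\|^2$ and $\Gamma_w\le1$.

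We first claim that the projection $Q'$ onto paths with values in $[x-1,y]$ obeys
\begin{equation}
\label{step1}
\|b(\alpha)Q'\|\le\Gamma_w|\alpha|,\qquad w=y-x+1\ge0 .
\end{equation}
Indeed, $P_hb_tQ'\ne0$ requires $h_l\le y$ for $l<t$ and $h_l\ge x$ for $l\ge t$. Let $u$ be the last index with $h_u<x$ and $v$ the first index with $h_v>y$. Every such $t$ satisfies $u<t\le v$, and if there is one, then $(u,v]$ is a crossing of $[x,y]$. Taking it as $J(h)$ gives $b(\alpha)Q'=T_JQ'$.

It remains to show $\Gamma_w\le5^w$, which we do by induction. Let $w\ge1$ and $|\alpha|=1$, and split each $J(h)$ by Lemma~\ref{lem:cross}. This writes $T_J$ as the sum of two operators of the same form with width $w-1$, minus one with width $w-2$, plus
$$
T_{\rm mid}=\sum_IP_I\,b(\alpha1_I).
$$
Here $P_I$ projects onto the paths whose middle piece is the non-empty interval $I=(\sigma,\sigma']$. These projections are mutually orthogonal.

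Let $Q_I$ project onto the paths with $h_\sigma,\dots,h_{\sigma'}\in[x,y]$, and $D_I$ onto the paths for which $I$ is a gap between crossings of $[x,y-1]$. Lemma~\ref{lem:cross}(b) says that
$$
P_I\,b(\alpha1_I)=P_IQ_I\,b(\alpha1_I)D_I .
$$
By Eq.~(\ref{CCR}), and by Eq.~(\ref{step1}) for the ladder restricted to $[\sigma,\sigma']$,
$$
\|Q_Ib(\alpha1_I)\|^2=\|b(\alpha1_I)^*Q_I\|^2\le(\Gamma_{w-1}^2+1)\,|\alpha1_I|^2 .
$$
The gaps of any one path are disjoint, so $\sum_I|\alpha1_I|^2D_I\le1$. Therefore
$$
\|T_{\rm mid}\psi\|^2\le(\Gamma_{w-1}^2+1)\sum_I|\alpha1_I|^2\|D_I\psi\|^2\le(\Gamma_{w-1}^2+1)\|\psi\|^2 .
$$
Altogether $\Gamma_w\le2\Gamma_{w-1}+\Gamma_{w-2}+(\Gamma_{w-1}^2+1)^{1/2}\le(3+\sqrt2)\,5^{w-1}\le5^w$. \hfill$\square$

\medskip
{\em Proof of Theorem~\ref{thm:cap}:} Let $f$ be a normalized mode supported in $[0,T]$. Divide this interval into $R$ bins of equal length and take $\Psi$ and $h$ from Lemma~\ref{lem:record}. Let $\Pi$ project onto the states with at most one photon in each bin. Write $b(f)=\sum_t\alpha_tb_t$, where $b_t$ annihilates a normalized mode of the $t$-th bin and $|\alpha|=1$.

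The range of $\Pi$ is invariant under the $h_l$ and the $b_t$, and it is a ladder, because Eq.~(\ref{CCR}) follows from the canonical commutation relations. Since $0\le h_l\le M$ in the state $\Psi$, Lemma~\ref{lem:ladder} gives $\|b(f)\Pi\Psi\|\le5^M$. On the other hand,
$$
\|b(f)(1-\Pi)\Psi\|^2\le\langle N_{[0,T]}(1-\Pi)\rangle .
$$
The right side involves only the state of the beam. It tends to zero as $R\to\infty$ by dominated convergence, since $\langle N_{[0,T]}\rangle$ is finite and the emission times in a Fock space state are almost surely distinct. Hence $\langle b(f)^\dagger b(f)\rangle\le25^M$. \hfill$\square$

\section{Phase locked families}
\label{sec:example}

We now construct lasers that match these bounds. A master stage keeps the phase and is consulted rarely. Each further stage copies the phase of the preceding one and is renewed twice as often, and only the last stage radiates.

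The ingredients have precedents. Stages with separated time scales are used in \cite{Cascade}, and earlier for atomic clocks in \cite{BS}. Using a ladder of number states as a phase reference through its shift operator, which does not disturb the phase, is the mechanism of catalytic coherence \cite{Aberg}. Our last stage is the flat loss version \cite{Ostrowski23} of the laser of \cite{Baker}. The point of the construction is that each added stage doubles the coherence while changing the normalized beam very little.

Fix integers $m\ge2$ and $k\ge1$. A {\em rotor} is the space $\ell^2(\mathbb Z)$ with the shift $S\ket n=\ket{n-1}$. Its phase $\theta$ is defined by $S=e^{i\theta}$. We use the unit vector
$$
\phi_n=\sqrt{\frac4{3m}}\,\cos^2\frac{\pi n}{2m}\quad\mbox{for }|n|<m,\qquad\phi_n=0\quad\mbox{otherwise}.
$$
Let $\xi$ be a random variable distributed as the phase in the state $\phi$, and put $\gamma_d=\langle\phi,S^d\phi\rangle=\E[e^{id\xi}]$. These numbers are real, and summing the squared differences of $\phi$ gives
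$$
1-\gamma_1=\tfrac12\|(S-1)\phi\|^2=\tfrac23\sin^2\frac\pi{2m}.
$$
The function $\cos^2(\pi x/2)1_{|x|\le1}$ has a Lipschitz derivative, and therefore $4\E[(1-\cos\xi)^2]=\|(S-1)^2\phi\|^2=O(m^{-4})$. Since $1-\cos d\xi$ is a polynomial in $1-\cos\xi$ whose lowest term is $d^2(1-\cos\xi)$, for each fixed $d$ we get
\begin{equation}
\label{gamma}
1-\gamma_d=d^2(1-\gamma_1)+O(m^{-4}).
\end{equation}

The device consists of rotors $0,\dots,k$ and a classical counter modulo $2^k$. It evolves by the following rules.
\begin{itemize}
\item To {\em renew} rotor $j\ge1$, we discard it and prepare a new one by applying the isometry
$$
V=\sum_n\phi_n\,S^n\otimes\ket n
$$
to rotor $j-1$. To renew rotor $0$, we apply $V$ to rotor $0$ itself, discard the old rotor and keep the new one.
\item At the {\em ticks} of a Poisson process of rate $m^{-2}$ the counter is read and increased by one. Then, in increasing order of $j$, we renew every rotor $j$ for which $2^{k-j}$ divides the counter. In particular rotor $k$ is renewed at every tick.
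\item Between ticks rotor $k$ evolves, in the span of $\ket n$ with $|n|<m$, under the Lindblad generator $\mathcal L$ with the two jump operators
$$
L\ket n=l_n\ket{n-1},\qquad L_+\ket n=\chi_n\ket{n+1},
$$
where $l_n=1_{n>1-m}$ and $\chi_n=\phi_{n+1}/\phi_n$. The operator $L$ emits the beam.
\end{itemize}

A new rotor has $|n_j|<m$, and each application of $V$ to it changes $n_j$ by less than $m$. Between two of its own renewals, a rotor $j<k$ is used exactly twice to renew rotor $j+1$. So we may restrict to the invariant subspace in which $|n_k|<m$, and $|n_j|<2m$ or $|n_j|<3m$ according to whether the counter indicates one use or two. This is our finite dimensional space $\mathcal H$. We set
\begin{equation}
\label{number}
\hat n=\sum_{j=0}^k(n_j+3m),\qquad\mbox{so that}\qquad0\le\hat n\le12mk .
\end{equation}
Each rotor is thus an ordinary mode holding between $0$ and $6m$ photons. The isometry $V$ conserves the sum of the $n_j$, and the offset $3m$ is supplied by the pump in a number state. All the operations are phase covariant, and together they define a time independent Lindblad equation.

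The beam has a simple description. If the reference has phase $\theta$, then $V$ prepares the state $\phi^\theta=\sum_ne^{in\theta}\phi_n\ket n$, whose phase is distributed as $\theta+\xi$. From its preparation until it is discarded, a rotor $j<k$ is acted on only by functions of $S$. Measuring its phase right after the preparation therefore does not change the state of the beam. Consequently, given the ticks, the counter and the measured phases, the beam is a product of pulses, one between each two consecutive ticks. The pulse at time $t$ is emitted by rotor $k$ from the initial state $\phi^{\Theta(t)}$, where
\begin{equation}
\label{Theta}
\Theta(t)=\theta_0(t)+\xi_1(t)+\dots+\xi_{k-1}(t).
\end{equation}
Here $\theta_0$ makes a step at each renewal of rotor $0$, and $\xi_j$ is drawn afresh at each renewal of rotor $j$. All steps and draws are independent copies of $\xi$. We used that a renewal of rotor $j-1$ is always followed at once by a renewal of rotor $j$.

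The long time limit is unique. After a renewal of rotor $0$, the state depends on the earlier history only through a rotation by the phase of the discarded rotor. The law of this phase converges to the uniform one, because $|\gamma_d|<1$ for $d\ne0$, and the process of ticks and counter converges to its stationary version. We therefore have a laser in the sense of Definition~\ref{def:laser}.

In the rest of the section we fix $p\ge1$ and take $m$ large enough, depending on $p$. Constants in $O(\cdot)$ depend only on $p$. We first show that a single pulse is close to a coherent state of amplitude one.

\begin{lemma}
\label{lem:pulse}
Let the last rotor start in the state $\phi$ at time $0$ and evolve by $\mathcal L$. For $0\le q,q'\le p$ and times in $[0,u]$, the correlation
$$
B=\langle b^\dagger(s_1)\cdots b^\dagger(s_{q'})\,b(t_1)\cdots b(t_q)\rangle
$$
satisfies $0\le B\le1$ and $1-B=O(m^{-2}+um^{-4})$.
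\end{lemma}
{\em Proof:} By the regression formula, $B$ is obtained by propagating $P=\ket\phi\bra\phi$ with $e^{t\mathcal L}$, multiplying by $L$ from the left at each $t_i$ and by $L^\dagger$ from the right at each $s_i$, and taking the trace. All these maps contract the trace norm and preserve matrices with non-negative entries. Hence $0\le B\le1$.

Below, inequalities between matrices are entrywise. We have
$$
(\mathcal LX)_{nn'}=X_{n+1,n'+1}+\chi_{n-1}\chi_{n'-1}X_{n-1,n'-1}-\tfrac12(l_n+l_{n'}+\chi_n^2+\chi_{n'}^2)X_{nn'},
$$
where terms with an index out of range are absent. With
$$
\kappa(n,n')=\tfrac12(\chi_n-\chi_{n'})^2+\tfrac12(l_n-l_{n'})^2
$$
this gives
\begin{equation}
\label{kill}
(\mathcal LP)_{nn'}=-\kappa(n,n')P_{nn'},\qquad\tr(L^d\mathcal LX)=-\sum_n\kappa(n,n-d)X_{n,n-d}.
\end{equation}
Put $x=\pi/2m$. Then $\sqrt{\chi_n}=\cos x-\sin x\tan(nx)\in[0,2]$, and so
$$
|\chi_n-\chi_{n-d}|\le\frac{4dx^2}{\cos(nx)\cos((n-d)x)} .
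$$
For $1\le d\le p$ it follows that $(\chi_n-\chi_{n-d})^2\phi_n\phi_{n-d}=O(m^{-5})$. The term $(l_n-l_{n-d})^2$ is non-zero only for $n-d=1-m$, where $\phi_n\phi_{n-d}=O(m^{-5})$. Summing over $n$,
\begin{equation}
\label{rate}
\sum_n\kappa(n,n-d)P_{n,n-d}=O(m^{-4}).
\end{equation}

Consider first $q'=0$. The first identity in Eq.~(\ref{kill}) implies $e^{t\mathcal L}P\le P$, and $\chi_n\le4$ implies $LP\le4P$. So every matrix $X$ met in the regression formula obeys $0\le X\le4^pP$. For such a matrix Eqs.~(\ref{kill}) and (\ref{rate}) give
$$
\tr(L^de^{t\mathcal L}X)=\tr(L^dX)-O(tm^{-4}).
$$
Removing the propagators one at a time, beginning with the latest, we find $B=\gamma_q-O(um^{-4})$. Thus there is $\Delta=O(m^{-2}+um^{-4})$ such that $B\ge1-\Delta$ whenever $q'=0$.

For general $q'$ we may assume $\Delta\le1$. Let $\Phi$ be a purification of the pulse and $\Phi_{\mathbf t}=b(t_1)\cdots b(t_q)\Phi$. We have shown that $\|\Phi_{\mathbf t}\|\le1$ and $\langle\Phi,\Phi_{\mathbf t}\rangle\ge1-\Delta$. The component of $\Phi_{\mathbf t}$ orthogonal to $\Phi$ then has squared norm at most $2\Delta$, and the same holds for $\Phi_{\mathbf s}$. Hence $B=\langle\Phi_{\mathbf s},\Phi_{\mathbf t}\rangle\ge(1-\Delta)^2-2\Delta\ge1-4\Delta$. \hfill$\square$

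\begin{proposition}
\label{prop:beam}
Let $\ell=2m^{-2}(1-\gamma_1^{2^{-k}})$, a number of order $2^{-k}m^{-4}$. Uniformly in $k$ and in the time arguments, the stationary beam satisfies
\begin{enumerate}
\item[(a)] $\flux=1+O(m^{-2})$ and $g^{(p)}(\mathbf t,\mathbf t)=1+O(m^{-2})$,
\item[(b)] $g^{(1)}=(1+O(k/m^2))\,g^{(1)}_\ell$ and $g^{(p)}=g^{(p)}_\ell+O(k/m^2)$,
\item[(c)] $\coh\ge c\,m^4(2\gamma_1^2)^k$.
\end{enumerate}
\end{proposition}
{\em Proof:} For $m$ large we have $\gamma_d\ge1/2$ for $|d|\le p$. Given the ticks, the counter and the phases, the correlation $G^{(p)}(\mathbf s,\mathbf t)$ equals
$$
X_1\exp\Big(i\sum_{r=1}^p\big(\Theta(t_r)-\Theta(s_r)\big)\Big),
$$
where $X_1$ is the product of the factors $B$ of Lemma~\ref{lem:pulse} over the pulses that contain some of the arguments. We average over the phases using Eq.~(\ref{Theta}).

The variables $\xi_1,\dots,\xi_{k-1}$ contribute a product $X_2$ of at most $2p(k-1)$ factors $\gamma_d$ with $|d|\le p$, one for each draw that is in use at some argument. So $0\le X_2\le1$ and $1-X_2=O(k/m^2)$.

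A step of $\theta_0$ at time $u$ contributes $\gamma_{d(u)}$, with $d(u)$ as in Eq.~(\ref{ideal}). The function $d$ is constant on the at most $2p-1$ intervals between consecutive arguments and vanishes elsewhere. On each of these intervals the number of steps differs from $2^{-k}$ times the number of ticks by less than one. The contribution of $\theta_0$ is therefore $X_3W$, where
$$
W=\prod_{\mathrm{ticks}\ u}\gamma_{d(u)}^{2^{-k}},\qquad X_3=1+O(m^{-2}).
$$

It remains to average over the ticks and the counter. By the exponential formula for the Poisson process,
$$
G^{(p)}=\E[W]\,\E'[X_1X_2X_3],\qquad\E[W]=\exp\Big(-m^{-2}\int\big(1-\gamma_{d(u)}^{2^{-k}}\big)\mathrm du\Big).
$$
Here $\E'$ is the expectation with the weight $W/\E[W]$. Under it the ticks form a Poisson process of intensity $m^{-2}\gamma_{d(u)}^{2^{-k}}\ge m^{-2}/2$. At each argument the time since the last tick has mean at most $2m^2$, so Lemma~\ref{lem:pulse} gives $\E'[1-X_1]=O(m^{-2})$.

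If $\mathbf s=\mathbf t$ then $W=X_2=X_3=1$, which proves (a). In general we get $g^{(p)}=(1+O(k/m^2))\,\E[W]$. For $p=1$ we have $\E[W]=g_\ell^{(1)}$ by the definition of $\ell$. For general $p$, Eq.~(\ref{gamma}) gives
$$
m^{-2}\big(1-\gamma_d^{2^{-k}}\big)=\tfrac12\ell d^2\big(1+O(m^{-2})\big).
$$
Since $|e^{-x(1+y)}-e^{-x}|\le|y|$ for $x\ge0$ and $|y|\le1/2$, we get $\E[W]=g^{(p)}_\ell+O(m^{-2})$. This proves (b).

Finally, for $p=1$ we have $X_2\ge\gamma_1^{2k}$ and $X_1X_3\ge0$. So $G^{(1)}(s,t)\ge\frac12\gamma_1^{2k}e^{-\ell|s-t|/2}$ for $m$ large. Long flat modes then give $\coh\ge2\gamma_1^{2k}/\ell$, which is (c). \hfill$\square$

\section{Optimization of the number of stages}
\label{sec:opt}

By Eq.~(\ref{number}) and Proposition~\ref{prop:beam}, each stage costs a number of excitations of order $m$ and a tolerance of order $m^{-2}$. Given $\mu$ and $\varepsilon$, we should take the largest $k$ compatible with $mk\lesssim\mu$ and $k/m^2\lesssim\varepsilon$.

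\begin{thm}
\label{thm:main}
There are universal constants $c,C>0$ such that for $C\mu^{-2}\le\varepsilon\le1/4$
$$
c\,\mu^4e^{c(\varepsilon\mu^2)^{1/3}}\le\coh(\mu,\varepsilon)\le C\mu^4e^{C(\varepsilon\mu^2)^{1/3}}.
$$
The lower bound is attained by a finite dimensional laser with $\hat n\le\mu$. For every fixed $p$, this laser satisfies $\sup|g^{(p)}-g^{(p)}_\ell|=O(\varepsilon)$ as $\varepsilon\to0$.
\end{thm}
{\em Proof:} The upper bound is Corollary~\ref{cor:upper}. For the lower bound let $C_1$ be a large constant, assume $\varepsilon\mu^2\ge C_1$, and choose
$$
k=\big\lfloor(\varepsilon\mu^2/C_1)^{1/3}\big\rfloor\ge1,\qquad m=\Big\lfloor\frac\mu{12k}\Big\rfloor .
$$
Then $\hat n\le\mu$ by Eq.~(\ref{number}). From $k^2\le k^3\le\varepsilon\mu^2/C_1$ we get $\mu/k\ge\sqrt{C_1/\varepsilon}$. Hence $m$ is large, $m\ge\mu/(24k)$, and
$$
\frac k{m^2}\le\frac{576\,k^3}{\mu^2}\le\frac{576}{C_1}\,\varepsilon .
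$$
For $C_1$ large enough, Proposition~\ref{prop:beam}(b) shows that the beam is $\varepsilon$-ideal. It also gives the claim about $g^{(p)}$, because $m\to\infty$ as $\varepsilon\to0$. Since $k\le m^2$ we have $\gamma_1^{2k}\ge c$, and part (c) yields
$$
\coh\ge c\,2^km^4\ge c\,\mu^4\,2^kk^{-4}\ge c\,\mu^4e^{c(\varepsilon\mu^2)^{1/3}}.
$$
\hfill$\square$

\medskip
For example, $\varepsilon=\mu^{-a}$ with $0<a<2$ gives an asymptotically ideal beam whose optimal coherence satisfies $\log\coh=\Theta(\mu^{(2-a)/3})$.

If the line shape is of no concern, it is better to keep $m$ fixed and spend all the excitations on further stages.

\begin{thm}
For all large $M$, the supremum of $\coh$ over lasers with $\hat n\le M$ lies between $e^{cM}$ and $25^M$. Exponential growth, with a rate depending on $\varepsilon$, is also possible under the constraint $|g^{(2)}(\mathbf t,\mathbf t)-1|\le\varepsilon$ on the intensity correlations, for any $\varepsilon>0$.
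\end{thm}
{\em Proof:} The upper bound is Theorem~\ref{thm:cap}. Fix $m$ so large that Proposition~\ref{prop:beam} applies and $2\gamma_1^2\ge3/2$. For the second claim, take it also so large that the error in part (a) is at most $\varepsilon$. With $k=\lfloor M/(12m)\rfloor$ we have $\hat n\le M$, and part (c) gives $\coh\ge c\,(3/2)^k$. \hfill$\square$

\medskip
The second claim agrees with the suggestion made in \cite{Cascade} that large intensity fluctuations are not essential for exceeding $\mu^4$.

\section{Outlooks}
\label{sec:out}

We have determined the optimal coherence for every tolerance between the order $\mu^{-2}$ and $1/4$, and for arbitrary beams, up to constants in the exponents and prefactors. We have not determined these constants. Those in our upper bounds are far from optimal, and for an exactly ideal beam the prefactor of \cite{Ostrowski25} is much better than the one that follows from Corollary~\ref{cor:upper}. It would be interesting to know whether $\log(\coh(\mu,\varepsilon)/\mu^4)/(\varepsilon\mu^2)^{1/3}$ has a limit as $\varepsilon\to0$ with $\varepsilon\mu^2\to\infty$.

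Our model also idealizes the device. As in \cite{Baker, Cascade}, no bound is placed on its internal rates, and the rates used in Section~\ref{sec:example} span a factor of more than $2^k$. In an experiment the available range of time scales would limit $k$.

Finally, the dimension of our lasers grows exponentially with the number of stages. In \cite{Cascade} a general limit is conjectured in terms of the dimension of the device rather than its excitation number. Example~\ref{ex:amp} shows that some such replacement of $\mu$ is necessary for arbitrary beams, and Theorem~\ref{thm:cap} provides one. Our upper bounds do not involve the degeneracy of $\hat n$, and they leave that conjecture open.

\end{document}
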